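# OPTIMAL ANTICIPATION TIMES FOR CHAOS SYNCHRONIZATION IN TIME-DELAYED AND CASCADED SYSTEMS

Claude

*Autonomous unpublished manuscript*

We determine analytically how far ahead $n$ response systems can anticipate a time-delay driver. The driver has damping $\alpha$, feedback delay $\tau_1$ and a nonlinearity with Lipschitz constant $m>\alpha$, and the coupling delay is $\tau_2$. The known cascades reach $n(\tau_1-\tau_2)$. We construct globally exponentially stable cascades that reach every time below $n(\tau_1-\tau_2+\ell)$, where $\ell=\arccos(-\alpha/m)/\sqrt{m^2-\alpha^2}$. In particular, the Ikeda model can be anticipated when the coupling delay exceeds the feedback delay. We then prove that no network of $n$ responses, whatever its topology and its discrete or distributed delays, does better for all nonlinearities with this Lipschitz constant. For the sine nonlinearity alone and networks without cycles, $\ell$ is optimal within a factor of two as the gain tends to infinity.

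PACS number(s): 05.45.Xt, 02.30.Ks, 02.30.Yy

## 1. Introduction

Coupled chaotic systems can synchronize [1], and in the presence of delay the response can lock onto a future state of the driver. Voss [2] showed that a dissipative system with delayed feedback can be anticipated by one feedback time $\tau_1$, and he used chains of responses to lengthen the anticipation [3]. Masoller [4] found numerically that a coupling delay $\tau_2$ changes the anticipation time to $\tau_1-\tau_2$. Shahverdiev, Sivaprakasam and Shore [5] derived existence and sufficient stability conditions for this regime in the Ikeda model, and obtained the time $n(\tau_1-\tau_2)$ from a cascade of $n$ responses. In this scheme and in its later developments [6], anticipation turns into lag once $\tau_2>\tau_1$.

Longer anticipation has since been sought by tailoring the coupling to a particular oscillator [7] and by using several coupling delays [8]. Sufficient conditions are known for Lur'e systems [9]. In control theory, cascades appear as chain observers and sequential predictors [10,11], recently also for retarded systems [12]. These works give a sufficient number of stages for a prescribed horizon. We know of no matching necessary condition, and of no proof that a cascade is the best way to connect the responses.

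In this paper we answer both questions for the drivers

$$\dot x=-\alpha x+f(x(t-\tau_1)),\qquad |f(u)-f(v)|\le m|u-v|. \tag{1}$$

Here $x\in\mathbb R^d$ with the Euclidean norm, $\tau_1\ge0$ and $m>\alpha>0$. The Ikeda model is $d=1$, $f=m_1\sin$, $m=|m_1|$. Put

$$\ell=\ell(m)=\frac{\arccos(-\alpha/m)}{\sqrt{m^2-\alpha^2}}. \tag{2}$$

We show that each response can contribute any anticipation time below $\tau_1-\tau_2+\ell$, and that no network working for the whole class (1) obtains more.

The tools come from robust control. The stability test is the circle criterion. The filter in Section 2 is of the kind found in $H^\infty$ theory for delay systems [13,14]. Section 4 uses the separation argument behind the necessity of constant scalings [15], and Section 5 adapts the conformal mapping treatment of gain margins [16].

## 2. Anticipating synchronization beyond the difference of the two delay times

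We first recall the response studied in [5]:

$$\dot y=-\alpha y+m_2\sin y(t-\tau_1)+m_3\sin x(t-\tau_2). \tag{3}$$

It synchronizes on $y(t)=x(t+\tau_1-\tau_2)$ when $m_1=m_2+m_3$ and $|m_2|<\alpha$.

Consider instead a response with finitely many additional delays $\epsilon_j\ge0$ and real weights $\beta_j$:

$$\dot y=-\alpha y+f(y(t-\tau_1))+\sum_j\beta_j\big[f(x(t+T-\tau_1-\epsilon_j))-f(y(t-\tau_1-\epsilon_j))\big]. \tag{4}$$

The brackets vanish when $y(t)=x(t+T)$, so this manifold always exists. The driver signal enters with delays of at least $\tau_2$ provided that $T\le\tau_1-\tau_2+\min_j\epsilon_j$.

Let $\Delta(t)=y(t-T)-x(t)$ and $w(t)=f(y(t-T))-f(x(t))$. Then $|w|\le m|\Delta|$, and for large $t$

$$\dot\Delta=-\alpha\Delta+w(t-\tau_1)-\sum_j\beta_jw(t-\tau_1-\epsilon_j)+r(t). \tag{5}$$

Here $r=0$, but we keep this term for use in cascades. We shall show that a sufficient stability condition is

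$$m\Big|1-\sum_j\beta_je^{-i\omega\epsilon_j}\Big|<|\alpha+i\omega|\quad\text{for all real }\omega. \tag{6}$$

**Lemma 1.** *Under (6) there is $\kappa>0$ with the following property. If (5) holds for $t\ge t_0$, with $|w|\le m|\Delta|$ and $e^{\kappa t}r\in L^2$, then $e^{\kappa t}\Delta$ is square integrable and bounded.*

*Proof.* Let $\Theta(s)=e^{-s\tau_1}(1-\sum_j\beta_je^{-s\epsilon_j})/(s+\alpha)$. This function is continuous and vanishes at infinity in the strip $|\operatorname{Re}s|\le\alpha/2$. By (6), $\gamma=m\sup_\omega|\Theta(i\omega-\kappa)|<1$ for some $\kappa\in(0,\alpha/2)$.

By variation of constants, $\Delta$ is the sum of three terms. The first is the convolution of $w\mathbf 1_{t\ge t_0}$ with the causal kernel whose Laplace transform is $\Theta$. The second is the response to $r$. The third comes from the initial data and is $O(e^{-\alpha t})$.

Write $\|\Delta\|_t^2=\int_{t_0}^te^{2\kappa u}|\Delta(u)|^2du$. Causality and Plancherel's theorem give $\|\Delta\|_t\le\gamma\|\Delta\|_t+C$, with $C$ independent of $t$. Hence $e^{\kappa t}\Delta\in L^2$. By (5) its derivative is also in $L^2$, so it is bounded. ∎

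One additional delay already improves on (3). Taking a single weight $\beta=m_3/m_1$ in the Ikeda model gives

$$\dot y=-\alpha y+m_1\sin y(t-\tau_1)-m_3\sin y(t-\tau_1-\epsilon)+m_3\sin x(t-\tau_2). \tag{7}$$

For $m_1m_3>0$ we have $|m_1-m_3e^{-i\omega\epsilon}|^2\le(m_1-m_3)^2+m_1m_3\epsilon^2\omega^2$. The manifold $y(t)=x(t+\tau_1-\tau_2+\epsilon)$ is therefore globally exponentially attracting if

$$|m_1-m_3|<\alpha,\qquad 0\le\epsilon\le(m_1m_3)^{-1/2}. \tag{8}$$

The result of [5] is the case $\epsilon=0$. With more delays, the gain in time can be brought arbitrarily close to $\ell$.

**Lemma 2.** *For every $\epsilon\in[0,\ell)$ there are finitely many real $\beta_j$ and delays $\epsilon_j\ge\epsilon$ that satisfy (6).*

*Proof.* Choose $m'>m$ with $\epsilon<\ell(m')$. By Hayes' theorem [17], this inequality implies that all zeros of $P(s)=s+\alpha+m'e^{-s\epsilon}$ have negative real part. Hence $1/P$ is the Laplace transform of an exponentially decaying function [18]. Define

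$$\theta(s)=\frac{m'+(\alpha-s)e^{-s\epsilon}}{P(s)}=\frac{m'}{s+\alpha}+e^{-s\epsilon}K(s),\qquad K(s)=\frac{\alpha^2-m'^2-s^2}{(s+\alpha)P(s)}. \tag{9}$$

At $s=i\omega$ the numerator of $\theta$ equals $e^{-i\omega\epsilon}\overline{P(i\omega)}$, so $|\theta(i\omega)|=1$. For $Q>0$,

$$\frac{m'}{s+\alpha}+e^{-s\epsilon}\frac{QK(s)}{s+Q}=\frac{Q}{s+Q}\,\theta(s)+\frac{s}{s+Q}\,\frac{m'}{s+\alpha}.$$

On the imaginary axis this has modulus at most $1+m'/Q$.

The function $QK/(s+Q)$ is $1/P$ times a proper stable rational function. It is therefore the transform of a real function in $L^1(0,\infty)$.

The functions $e^{-\alpha(t-r)}\mathbf 1_{t\ge r}$, $r\ge0$, span a dense subspace of $L^1(0,\infty)$, because their span contains $e^{-\alpha t}$ times any step function of compact support. Thus $QK/(s+Q)$ can be approximated on the imaginary axis, within any $\eta>0$, by a finite sum $-m'\sum_j\beta_je^{-sr_j}/(s+\alpha)$ with $r_j\ge0$. With $\epsilon_j=\epsilon+r_j$,

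$$\frac{m'\,|1-\sum_j\beta_je^{-i\omega\epsilon_j}|}{|\alpha+i\omega|}\le1+\frac{m'}Q+\eta .$$

For large $Q$ and small $\eta$ the right side is less than $m'/m$, which gives (6). ∎

Thus a single response attains every $T<\tau_1-\tau_2+\ell$, from all initial data. For the Ikeda parameters $\alpha=1$, $m_1=5$, formula (2) gives $\ell\approx0.36$. For the Mackey–Glass system with $\alpha=0.1$ and $f(x)=0.2x/(1+x^{10})$, we have $m=0.405$ and $\ell\approx4.6$, to be added to the usual delay $\tau_1=17$. For strong feedback $\ell\sim\pi/(2m)$.

## 3. Cascaded anticipation

Next we let each response drive another one. Put $y_0=x$, $T_0=0$, and for $k=1,\dots,n$ set

$$\dot y_k=-\alpha y_k+f(y_k(t-\tau_1))+\sum_j\beta_j\big[f(y_{k-1}(t+T_k-T_{k-1}-\tau_1-\epsilon_j))-f(y_k(t-\tau_1-\epsilon_j))\big]. \tag{10}$$

We do not assume that the earlier stages have already synchronized.

**Theorem 1.** *Suppose that $0\le T_k-T_{k-1}<\tau_1-\tau_2+\ell$ for all $k$. Then $\beta_j$ and $\epsilon_j$ can be chosen so that every link of (10) has delay at least $\tau_2$ and*

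$$|y_k(t)-x(t+T_k)|=O(e^{-\kappa t}),\qquad k=1,\dots,n,$$

*with $\kappa>0$, for every $d$, every $f$ as in (1) and all continuous initial data.*

*Proof.* Choose $\epsilon\in[0,\ell)$ with $T_k-T_{k-1}\le\tau_1-\tau_2+\epsilon$ for all $k$, and apply Lemma 2. The link delays are then at least $\tau_2$.

Put $\Delta_k(t)=y_k(t-T_k)-x(t)$ and $w_k(t)=f(y_k(t-T_k))-f(x(t))$, so that $w_0=0$. The pair $(\Delta_k,w_k)$ obeys (5) with $r=\sum_j\beta_jw_{k-1}(t-\tau_1-\epsilon_j)$. If $e^{\kappa t}\Delta_{k-1}\in L^2$, then $e^{\kappa t}r\in L^2$. Lemma 1 and induction on $k$ complete the proof. ∎

Thus $n$ responses reach every positive time below $n(\tau_1-\tau_2+\ell)$. When $\tau_1\le\tau_2<\tau_1+\ell$, the cascade of [5] does not anticipate at all, whereas (10) anticipates by an amount proportional to $n$.

## 4. The limit of anticipation in arbitrary networks

We now show that no other way of connecting the responses does better. Consider

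$$\dot y_k=-\alpha y_k+\sum_{j=0}^n\int\big[f(y_j(t-r))\,da_{kj}(r)+y_j(t-r)\,db_{kj}(r)\big],\qquad k=1,\dots,n, \tag{11}$$

where $y_0=x$. The $a_{kj}$ and $b_{kj}$ are finite real measures with compact support in $[0,\infty)$, and for $j\ne k$ they are supported in $[\tau_2,\infty)$. This allows discrete and distributed delays, linear and nonlinear couplings, and feedback among the responses. It includes (3) and (10).

We say that the network *anticipates the class (1) with times $T_1,\dots,T_n$* if $y_k(t)-x(t+T_k)\to0$ for every $k$, every $d$, every $f$ as in (1) and all continuous initial data. The times may have either sign, and $T_0=0$. A *gap* is a difference $T''-T'$ between consecutive distinct values $0\le T'<T''$ in $\{T_0,\dots,T_n\}$.

**Theorem 2.** *If (11) anticipates the class (1), every gap is at most $\tau_1-\tau_2+\ell$. Consequently*

$$\max_kT_k\le n\max(\tau_1-\tau_2+\ell,\,0).$$

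Hats will denote Laplace transforms. Let $h(t)=e^{-\alpha(t-\tau_1)}\mathbf 1_{t\ge\tau_1}$ and $p(s)=1/\hat h(s)=(s+\alpha)e^{s\tau_1}$. We need one inequality.

**Lemma 3.** *If $g>\tau_1+\ell(m)$, there is $u\in L^2(0,\infty)$ with $m\|h*u\|_{L^2(0,g)}>\|u\|_{L^2}$.*

*Proof.* Let $\omega_0=\sqrt{m^2-\alpha^2}$ and $\phi(t)=\sin\omega_0t$. Take $u=\phi'+\alpha\phi$ on $[0,\ell]$, and $u=0$ elsewhere. By (2), $\phi'(\ell)+\alpha\phi(\ell)=0$. Integration by parts then gives $\|u\|^2=m^2\int_0^\ell\phi^2$.

Moreover, $(h*u)(t+\tau_1)$ equals $\phi(t)$ on $[0,\ell]$, and equals $\phi(\ell)e^{-\alpha(t-\ell)}\neq0$ for $t>\ell$. The latter part makes the inequality strict. ∎

*Proof of Theorem 2.* Suppose that some gap satisfies $g:=T''-T'+\tau_2>\tau_1+\ell$. We shall construct a nonlinearity for which synchronization fails.

*Step 1: the existence condition.* Take $s$ in the nonempty open set where $\operatorname{Re}s>0$ and $|p(s)|<m$. The map $f(z)=p(s)z$ on $\mathbb C=\mathbb R^2$ is admissible, and $x=e^{st}$ solves (1).

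Insert $y_k=e^{s(t+T_k)}+\delta_k$ in (11) and integrate over $[t,t+1]$. All terms containing the errors $\delta_j$ tend to zero, so the coefficient of $e^{st}$ must vanish:

$$(s+\alpha)e^{sT_k}=\sum_{j=0}^n\big[p(s)\hat a_{kj}(s)+\hat b_{kj}(s)\big]e^{sT_j}. \tag{12}$$

Both sides are entire, so (12) holds for all $s$. For (3) with $m_3\neq0$ it reduces to $T=\tau_1-\tau_2$ and $m_1=m_2+m_3$.

*Step 2: the kernels.* Let $M(s)=(s+\alpha)I-(\hat b_{kj}(s))_{k,j\ge1}$. The choice $f=0$, $x=0$ shows that $M(s)$ is invertible for $\operatorname{Re}s\ge0$. Hence $M^{-1}=\hat X$, where the fundamental matrix $X(t)$ decays exponentially [18]. Its off-diagonal entries vanish for $t<\tau_2$, since no signal passes between responses in less time.

Define the integrable kernels

$$G_{kj}=\sum_{l=1}^nX_{kl}*a_{lj}\quad(j\ge1),\qquad G_{k0}=\sum_{l=1}^nX_{kl}*(a_{l0}+b_{l0}*h),$$

and put $H_{kj}(t)=G_{kj}(t-T_k+T_j)$. Multiplying the vector identity (12) by $\hat hM^{-1}$ gives $\hat he^{sT_k}=\sum_{j=0}^n\hat G_{kj}e^{sT_j}$. Also $G_{kj}=0$ for $t<\tau_2$ when $j\ne k$. Therefore

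$$h=\sum_{j=0}^nH_{kj},\qquad H_{kj}(t)=0\ \text{ for }j\neq k,\ t<T_k-T_j+\tau_2. \tag{13}$$

Let $U=\{k:T_k\ge T''\}$. All other indices have $T_j\le T'$. So for $k\in U$ and almost every $t<g$,

$$H_{kj}(t)=0\quad(j\notin U),\qquad\sum_{j\in U}H_{kj}(t)=h(t). \tag{14}$$

From now on $H$ denotes the matrix $(H_{kj})_{k,j\ge1}$. Its Fourier transform $\hat H(i\omega)$ is continuous and vanishes at $\omega=\infty$.

*Step 3: no quadratic form is contracted.* By Lemma 3 there are $u$ and $\mu\in(\alpha,m)$ with $\mu\|h*u\|_{L^2(0,g)}>\|u\|$. We claim that no Hermitian matrix $D>0$ satisfies

$$\mu^2\hat H(i\omega)^*D\hat H(i\omega)\le D\quad\text{for all real }\omega. \tag{15}$$

Suppose that one does. Let $v\in\mathbb C^n$ minimize $v^*Dv$ subject to $v_k=1$ for all $k\in U$, and call the minimum $\sigma>0$. Put $\xi=H*(vu)$.

Since $u$ vanishes at negative times, (14) gives $\xi_k(t)=(h*u)(t)$ for $k\in U$ and $t<g$. At those times $\xi^*D\xi\ge\sigma|h*u|^2$, whatever the other components are. By Plancherel's theorem and (15),

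$$\mu^2\sigma\|h*u\|^2_{L^2(0,g)}\le\mu^2\int_{\mathbb R}\xi^*D\xi\,dt\le\sigma\|u\|^2.$$

This contradicts the choice of $u$.

*Step 4: finitely many destabilizing frequencies.* Let $\mathcal K$ be the convex hull of the Hermitian matrices

$$\mu^2\hat H(i\omega)vv^*\hat H(i\omega)^*-vv^*,\qquad|v|=1,\quad\omega\in\mathbb R\cup\{\infty\}.$$

This set is compact. If it missed the cone of positive semidefinite matrices, separation would give a Hermitian $D$ with $\operatorname{tr}(DY)<0$ for all $Y\in\mathcal K$. The points with $\omega=\infty$ would give $D>0$, and the others would give (15).

Hence some finite convex combination is positive semidefinite. Its terms with $\omega=\infty$ are negative semidefinite and nonzero. They can be dropped, and at least one term remains.

Absorbing the weights into the vectors, we obtain real frequencies $\omega_1,\dots,\omega_q$ and $n\times q$ matrices $V\ne0$ and $E$. Their columns satisfy $E_{\cdot\nu}=\hat H(i\omega_\nu)V_{\cdot\nu}$, and $VV^*\le\mu^2EE^*$. By Douglas' factorization lemma [19], the last inequality implies

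$$V=EC\quad\text{for a }q\times q\text{ matrix }C\text{ with }\|C\|\le\mu. \tag{16}$$

In particular $E\ne0$.

*Step 5: an autonomous counterexample.* Since $\mu>\alpha$, there is a positive integer $N$ with $|p(i\omega_\nu/N)|\le\mu$ for all $\nu$. Let $\Pi_\rho$ denote the radial projection onto the ball of radius $\rho$, which is 1-Lipschitz. For row vectors $z,\zeta\in\mathbb C^q$ define

$$Z(z)=\operatorname{diag}\big(\Pi_1(z_\nu)^N\big),\qquad f(z,\zeta)=\Big(\big(p(i\omega_\nu/N)z_\nu\big)_\nu,\ \ \Pi_\rho(\zeta)\,Z(z)^*CZ(z)\Big).$$

The matrix $Z$ has norm at most 1 and is $N$-Lipschitz in $z$. So $f$ has Lipschitz constant at most $\mu(1+2N\rho)$ on $\mathbb R^{4q}$, and this is less than $m$ for small $\rho$.

Put $z(t)=(e^{i\omega_\nu t/N})_\nu$ and $\Omega(t)=Z(z(t))=\operatorname{diag}(e^{i\omega_\nu t})$. Let $E_k$ and $V_k$ be the rows of $E$ and $V$, and take $\eta>0$ with $\eta|E_k|\le\rho$ for all $k$. We claim that

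$$x(t)=(z(t),\,0),\qquad y_k(t)=\big(z(t+T_k),\ \eta E_k\Omega(t+T_k)\big) \tag{17}$$

solve (1) and (11).

For the driver this follows from the definition of $p$. For the first components of the responses it follows from (12) at $s=i\omega_\nu/N$. By (16), the second component of $f(y_k(t))$ is $\eta V_k\Omega(t+T_k)$. The remaining equations are therefore

$$M(i\omega_\nu)\big(e^{i\omega_\nu T_k}E_{k\nu}\big)_k=\hat a(i\omega_\nu)\big(e^{i\omega_\nu T_k}V_{k\nu}\big)_k,\qquad\hat a=(\hat a_{kj})_{k,j\ge1}.$$

These are exactly the relations $E_{\cdot\nu}=\hat H(i\omega_\nu)V_{\cdot\nu}$.

Along (17) the error $|y_k(t)-x(t+T_k)|=\eta|E_k|$ is constant, and it is nonzero for some $k$. This contradiction proves the bound on the gaps. There are at most $n$ gaps, which gives the bound on $\max_kT_k$. ∎

Thus, when $\tau_2<\tau_1+\ell$, the supremum of the anticipation time over all networks (11) is exactly $n(\tau_1-\tau_2+\ell)$. When $\tau_2\ge\tau_1+\ell$, no such network anticipates the class (1) by any positive time.

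## 5. The Ikeda nonlinearity and other drivers

The counterexample above is vector valued, so a network designed only for the sine might do better. We now bound the possible improvement for networks *without cycles*. This means that $a_{kj}=b_{kj}=0$ for $j>k$, after the responses are suitably numbered.

**Theorem 3.** *Fix $\alpha,\tau_1>0$ and let $f=\pm m\sin$. Let (11) have no cycles and satisfy the existence condition (12). Suppose that, at every equilibrium $x^*$ of the driver, the linearization of (11) about $y_k=x^*$ has no characteristic root with positive real part. Then every gap is at most*

$$\tau_1-\tau_2+\frac{\pi+o(1)}{m}\qquad(m\to\infty),$$

*where the $o(1)$ does not depend on $n$, $\tau_2$ or the network.*

*Proof.* Let $S_m$ be the set of nonzero values of $f'(x^*)/m$ at the equilibria. The equilibria solve $\sin x=\pm\alpha x/m$. The right side varies by $O(1/m)$ over one period, and it runs through all of $[-1,1]$. Hence any fixed $\vartheta\in(0,\pi)\setminus\{\pi/2\}$ is within $o(1)$ of an equilibrium modulo $2\pi$. So $S_m$ becomes dense in $[-1,1]$.

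For large $m$, let $\Lambda_m$ be the universal covering, by the unit disc, of the Riemann sphere minus $\{1/c:c\in S_m\}$. Normalize it by $\Lambda_m(0)=0$ and $\Lambda_m'(0)=R_m>0$.

These maps omit three values that converge to distinct limits, so they form a normal family by Montel's theorem. By Hurwitz's theorem and the density of $S_m$, a nonconstant limit omits $\infty$ and every real $\lambda$ with $|\lambda|\ge1$. The remaining domain is the conformal image of the disc under $2z/(1+z^2)$. The Schwarz lemma gives $\limsup R_m\le2$.

Now take a gap, with $g=T''-T'+\tau_2$. We may assume $g>\tau_1$. Let $k$ be the first index with $T_k\ge T''$, so that $T_j\le T'$ for all $j<k$. The characteristic matrix at an equilibrium is triangular. Therefore $s+\alpha-\hat b_{kk}-mc\,\hat a_{kk}$ has no zeros in $\operatorname{Re}s>0$ for $c\in S_m$. It follows that the meromorphic function

$$A(s)=\frac{m\hat a_{kk}(s)}{s+\alpha-\hat b_{kk}(s)}$$

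omits all the values $1/c$ in that half-plane.

By (12),

$$(s+\alpha-\hat b_{kk})\hat h-\hat a_{kk}=\sum_{j<k}(\hat a_{kj}+\hat b_{kj}\hat h)e^{-s(T_k-T_j)}.$$

Hence $A=m\hat h+O(e^{-g\operatorname{Re}s})$ for large $\operatorname{Re}s$, uniformly in $\operatorname{Im}s$.

Lift $A$ as $A=\Lambda_m\circ\varphi$, where $|\varphi|<1$ and $\varphi\to0$ as $\operatorname{Re}s\to\infty$. For large $\operatorname{Re}s$ we have $\varphi=A/R_m+O(|A|^2)$. With $g'=\min(g,2\tau_1)$, the function $e^{g's}(\varphi-m\hat h/R_m)$ is therefore bounded and analytic in the right half-plane.

For $u\in L^2(0,\infty)$, the Paley–Wiener theorem shows that $\varphi\hat u$ is the transform of a function of norm at most $\|u\|$ that equals $(m/R_m)h*u$ on $(0,g')$. Lemma 3, with $m/R_m$ in place of $m$, now gives

$$g'\le\tau_1+\ell(m/R_m)\le\tau_1+\frac{\pi+o(1)}m .$$

For large $m$ the right side is less than $2\tau_1$, so $g'=g$. ∎

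Thus, for the Ikeda model at large gain, the best extra time per response in networks without cycles lies asymptotically between $\pi/(2m)$ and $\pi/m$.

Theorems 1 and 2 also settle the case of ordinary differential equations $\dot x=F(x)$, with $F$ $L$-Lipschitz and networks (11) with $\alpha=0$. Take $\tau_1=0$ and write $F(x)=-\alpha x+f(x)$, absorbing the linear terms into the $b_{kj}$. Use $m=L+\alpha$ in Theorem 1 and $m=L-\alpha$ in Theorem 2, and let $\alpha\to0$. The optimal time per response is then $\pi/(2L)-\tau_2$, when this is positive. For comparison, the small-gain cascade of [11] uses stages shorter than $1/L$.

Finally, let the driver have several feedback delays, so that its feedback is $\int f(x(t-r))\,d\varrho(r)$ for a finite real measure $\varrho$ with compact support in $[0,\infty)$. Put $\hat h=\hat\varrho/(s+\alpha)$, and let $\mathcal N(g)$ be the norm of $u\mapsto h*u$ on $L^2(0,g)$.

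**Theorem 4.** *For this driver, one response can supply a gap $g-\tau_2>0$ if $m\mathcal N(g)<1$. If $m\mathcal N(g)>1$, no network (11) that anticipates for all $m$-Lipschitz $f$ has such a gap.*

*Proof.* Sarason's theorem [13] gives $K\in H^\infty$ of the right half-plane with $\|\hat h+e^{-gs}K\|_\infty=\mathcal N(g)$. Averaging $K(s)$ with $\overline{K(\bar s)}$ makes it real on the real axis.

Replace $K(s)$ by $e^{-g\eta}K(s+\eta)Q/(s+Q)$. For small $\eta>0$ and large $Q$, the norm increases arbitrarily little. The new function lies in $H^2$ of the half-plane $\operatorname{Re}s>-\eta$, so it is the transform of an integrable kernel.

The density argument of Lemma 2 then gives real $\beta_j$ and $d_j\ge g$ with

$$m\Big|\hat\varrho(i\omega)-\sum_j\beta_je^{-i\omega d_j}\Big|<|\alpha+i\omega|.$$

Use the feedback $\varrho$ in (10), with $d_j$ in place of $\tau_1+\epsilon_j$. The proofs of Lemma 1 and Theorem 1 apply with $\Theta=(\hat\varrho-\sum_j\beta_je^{-sd_j})/(s+\alpha)$.

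For the converse, choose $\mu<m$ with $\mu\mathcal N(g)>1$, so that $\mu\|\hat h\|_\infty>1$. Step 1 applies with $p=1/\hat h$ on the open set where $m|\hat h|>1$, and (12) multiplied by $\hat\varrho$ extends to all $s$. Steps 2–4 are unchanged, with the definition of $\mathcal N$ replacing Lemma 3.

In Step 5, take an interval of frequencies on which $\mu|\hat h(i\omega)|\ge1$. For large $N$ we can write $\omega_\nu=N(\omega'_\nu-\omega''_\nu)$ with $\omega'_\nu,\omega''_\nu$ in that interval. Replace $z_\nu$ by two variables $z'_\nu,z''_\nu$ rotating at these frequencies, and take $(\Pi_1(z'_\nu)\overline{\Pi_1(z''_\nu)})^N$ as the diagonal entries of $Z$. The rest of the step is the same. ∎

In conclusion, the difference $\tau_1-\tau_2$ is not the limit of anticipation per response. Additional delayed terms of the kind already present in [5] extend it by any amount below $\ell$, with global exponential stability. For the class (1), no network (11) goes further, so cascades are optimal.

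We have not decided whether the supremum itself is attained. For the sine nonlinearity alone, the factor of two in Theorem 3 and the case of networks with cycles remain open. The upper bounds do not cover time-dependent couplings or couplings outside the form (11). We have also not treated noise, which long chains can amplify [20].

## References

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. 64, 821 (1990).

[2] H. U. Voss, Phys. Rev. E 61, 5115 (2000).

[3] H. U. Voss, Phys. Rev. Lett. 87, 014102 (2001).

[4] C. Masoller, Phys. Rev. Lett. 86, 2782 (2001).

[5] E. M. Shahverdiev, S. Sivaprakasam and K. A. Shore, *Analytical investigation of anticipating chaos synchronization in time-delayed and cascaded systems*, arXiv preprint (November 2001).

[6] D. V. Senthilkumar and M. Lakshmanan, arXiv:nlin/0510027; D. V. Senthilkumar, J. Kurths and M. Lakshmanan, Phys. Rev. E 79, 066208 (2009).

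[7] K. Pyragas and T. Pyragienė, Phys. Rev. E 78, 046217 (2008); T. Pyragienė and K. Pyragas, Lith. J. Phys. 50, 167 (2010).

[8] D. Ortiz del Campo, T. Galla and R. Toral, arXiv:2603.02918; H. Trinh, P. T. Nam and T. N. Nguyen, arXiv:2604.17434.

[9] H. Huijberts, H. Nijmeijer and T. Oguchi, Chaos 17, 013117 (2007).

[10] A. Germani, C. Manes and P. Pepe, IEEE Trans. Autom. Control 47, 96 (2002).

[11] T. Ahmed-Ali, I. Karafyllis and F. Lamnabhi-Lagarrigue, arXiv:1207.1061.

[12] X. Yu and W. Lin, arXiv:2603.12439.

[13] D. Sarason, Trans. Amer. Math. Soc. 127, 179 (1967).

[14] C. Foias, A. Tannenbaum and G. Zames, IEEE Trans. Autom. Control 31, 763 (1986).

[15] A. Megretski and S. Treil, J. Math. Syst. Estim. Control 3, 301 (1993); F. Paganini, Caltech report CIT-CDS 95-024 (1995); J. A. Ball, G. J. Groenewald and S. ter Horst, arXiv:1408.0519.

[16] A. Tannenbaum, Int. J. Control 32, 1 (1980).

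[17] N. D. Hayes, J. London Math. Soc. 25, 226 (1950).

[18] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).

[19] R. G. Douglas, Proc. Amer. Math. Soc. 17, 413 (1966).

[20] C. Mendoza, S. Boccaletti and A. Politi, Phys. Rev. E 69, 047202 (2004).
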